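\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tc}{T_{\rm c}}
\newcommand{\Ep}{E_{\rm p}}
\newcommand{\mr}{m_{\rm r}}
\newcommand{\nth}{n_{\rm th}}
\newcommand{\SB}{S_{\rm BEC}}
\newcommand{\IB}{I_{\rm BEC}}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Thermal spectrum of a recoiling impurity in a Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive how the injection spectrum of a mobile impurity in an ideal Bose gas depends on temperature, keeping recoil, bosonic exchange, and any number of bath excitations. We prove that, up to an error of order $T^{5/2}$, the thermal response equals the zero-temperature response averaged over the speckle distribution of the bath density. This fixes the leading, $T^{3/2}$, change of the whole spectrum at any coupling. For a scale-invariant line at unitarity the average narrows the spectrum of a distinguishable impurity, but broadens that of an impurity flipped out of the bath. At every temperature we also obtain the unitary response through third order in time, with the three-body Efimov term in closed form. For a nondegenerate bath we show that the usual two-body linewidth at unitarity is a strict upper bound.
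\end{abstract}
\maketitle

The spectrum of an impurity records how a medium responds to a local disturbance. Polaron theory describes this response by dressing the impurity with a few excitations~\cite{Grusdt,Massignan}. A Bose gas is an awkward medium for this approach, because nothing limits the number of particles that the impurity can attract.

Cold atoms give direct access to this problem~\cite{Hu,Jorgensen,Yan}. In a homogeneous Bose--Einstein condensate (BEC) of density $n$, the measured spectra are set by the impurity-bath scattering length $a$, the momentum $k_n=(6\pi^2n)^{1/3}$, and the energy $E_n=k_n^2/(4\mr)$, where $\mr$ is the reduced mass and $\hbar=k_{\rm B}=1$~\cite{Etrych25}. Etrych \emph{et al.}~\cite{Etrych26} recently extended such measurements to the critical temperature $\Tc$ and to $4\Tc$. Near unitarity, they found that heating reduces both the peak energy $|\Ep|$ and the half-width $\Gamma$.

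The best available description is the ideal Bose polaron, a static impurity in a noninteracting gas. Its spectra can be computed numerically from functional determinants, and they do narrow with temperature~\cite{Drescher21,Drescher24}. However, the measured thermal widths exceed these predictions by about $50\%$~\cite{Etrych26}, and the model omits two features of the experiment. The impurity recoils, which correlates the bath atoms and allows Efimov trimers. It is also made by flipping the spin of a bath atom, so it is born bunched with the bath~\cite{Harber,Zwierlein}. Thermal spectra of mobile impurities have been calculated perturbatively~\cite{Levinsen17}, with few excitations~\cite{Guenther,Field,Sun}, or variationally~\cite{Dzsotjan}. We know of no controlled result for a degenerate thermal bath at strong coupling that includes both recoil and exchange.

In this Letter, we give three results that include both effects:
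(i)~a theorem that expresses the low-temperature response through the response of a pure BEC, at any coupling and mass ratio;
(ii)~the short-time response at unitarity, at any temperature, up to and including its first three-body term; and
(iii)~a bound on the unitary linewidth in a nondegenerate bath.
The first result identifies a mechanism for thermal narrowing, and shows that the sign of the effect depends on how the impurity is made.

We consider an impurity of mass $M$ at position $\mathbf R$ and noninteracting bosons of mass $m$, with $H=H_0+\sum_iV(\mathbf x_i-\mathbf R)$ and $H_0$ the total kinetic energy. The response and the spectrum are
\begin{equation}
S_\alpha(t)=\langle e^{iH_0t}e^{-iHt}\rangle_\alpha,\quad
I_\alpha(\delta)=\frac1\pi{\rm Re}\!\int_0^\infty\!\! S_\alpha e^{i\delta t}\dd t .
\end{equation}
The index labels two protocols. For $\alpha=1$ the impurity is distinguishable and initially at rest; for $M\to\infty$ this is the ideal polaron. For $\alpha=2$, as in Ref.~\cite{Etrych26}, $M=m$ and the impurity is created by $\sum_{\mathbf k}c^\dagger_{\mathbf k}b_{\mathbf k}$, which turns a bath atom ($b$) into an impurity ($c$).

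The bath has a condensate of density $n_0$ and thermal occupations $n_{\mathbf k}$ of total density $\nth=fn$. In equilibrium $f=\min[1,(T/\Tc)^{3/2}]$. At $T=0$ the two protocols coincide, and we denote the response at density $\rho$ by $\SB(t;\rho)$. This function contains all recoil and few-body effects, and we do not need to know it.

The bath is a mixture of coherent states~\cite{Glauber} whose amplitude is a constant plus a Gaussian random field. Its local intensity $\rho$ therefore has the Rice distribution familiar from optical speckle~\cite{Goodman},
\begin{equation}
P(\rho)=\frac{e^{-(\rho+n_0)/\nth}}{\nth}\,\mathcal I_0\!\left(\frac{2\sqrt{n_0\rho}}{\nth}\right),
\end{equation}
where $\mathcal I_j$ are modified Bessel functions. We write $\langle\cdots\rangle_P$ for averages over $P$.

Our main result is the following theorem (Appendix~A). \emph{Let $V$ be smooth and rapidly decaying, of any sign and strength. Let $n_{\mathbf k}=n_{-\mathbf k}$ and $\mathcal E=\int(k^2+k^4)\,n_{\mathbf k}\,\dd^3k/(2\pi)^3\le1$, in units with $m=n=1$. Then}
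\begin{equation}
\Big|S_\alpha(t)-\big\langle(\rho/n)^{\alpha-1}\SB(t;\rho)\big\rangle_P\Big|\le C\,\mathcal E,
\label{eq:main}
\end{equation}
\emph{where $C$ depends on $V$, $M$, and $t$, but not on $n_{\mathbf k}$ or the volume.}
For zero-range interactions the same relation holds at each order in the density (Appendix~C). Physically, the impurity is dressed by the locally coherent field in which it finds itself. The extra factor $\rho/n$ for $\alpha=2$ arises because the pulse makes more impurities where the field is intense.

In equilibrium $\mathcal E=O(T^{5/2})$, whereas $f\propto T^{3/2}$. Expanding the average (Appendix~B) thus gives the exact leading thermal correction,
\begin{equation}
S_\alpha=\Big\{1+f\big[n^2\partial_n^2+2(\alpha-1)n\partial_n\big]\Big\}\SB+O(T^{5/2}).
\label{eq:lowT}
\end{equation}
Measurements on a pure BEC at neighboring densities therefore predict the thermal response with no free parameter. Equation~(\ref{eq:lowT}) also shows what bunching does at strong coupling, a question raised in Ref.~\cite{Etrych26}: to this order it multiplies the density by $1+2f$, for the entire line shape.

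We now apply the averaged spectrum of Eq.~(\ref{eq:main}) to unitarity, assuming that $\IB$ depends on density only through $E_n$. This scaling is exact for $M=\infty$. For $M=m$ it is broken by Efimov physics, but it holds within experimental resolution~\cite{Etrych25}. For a smooth peak at $\Ep\neq0$ we find (Appendix~B)
\begin{equation}
\frac{\Ep(T)}{\Ep(0)}=1-\frac29\,(19-6\alpha+2\sigma)f+O(f^2),
\label{eq:shift}
\end{equation}
where $\sigma=\Ep\IB'''/\IB''$, evaluated at the peak, measures its skewness. The shift is suppressed in both protocols whenever $\sigma>-7/2$. The ideal-polaron line has $\sigma=0.65$.

As a measure of width that needs no model of the line, we use the moments $W_q=\int|\delta|^qI\,\dd\delta$ with $0<q<3/2$; higher moments diverge. Since $E_n\propto n^{2/3}$,
\begin{equation}
\frac{W_q(T)}{W_q(0)}=\big\langle(\rho/n)^\nu\big\rangle_P,\qquad \nu=\alpha-1+\frac{2q}{3}.
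\label{eq:moments}
\end{equation}
The power $\rho^\nu$ is concave for $\alpha=1$ and convex for $\alpha=2$. As we show in Appendix~B, \emph{every such moment therefore decreases strictly with $f$ for a distinguishable impurity, and increases strictly for an impurity flipped out of the bath.} The ratio starts as $1+\nu(\nu-1)f$ and reaches $\nu!$ at $f=1$ (we write $z!$ for Euler's gamma function of $z+1$). For $q=1$ the end values are $0.90$ and $1.50$. Narrowing thus survives recoil, but at low temperature exchange reverses it.

For illustration, we insert the ideal-polaron form~\cite{Drescher21}
\begin{equation}
\SB=e^{X},\quad X=(i\Delta t)^{3/2},\quad \Delta^{3/2}=\frac{16\sqrt2}{9\pi^{3/2}}E_n^{3/2},
\label{eq:X}
\end{equation}
so that $\Delta\approx0.59E_n$. At $f=1$ the average gives $S_\alpha=(1-X)^{-\alpha}$, with the peaks and widths of Table~\ref{tab}. Without exchange the line collapses to a cusp at $\delta=0$, because the most probable intensity is zero. With exchange the shift is roughly halved, while the width stays close to the BEC value. This resembles the observations at $\Tc$~\cite{Etrych26} and points to exchange as a source of the excess width. The table is only indicative, since the kinetic energy per atom at $\Tc$, $\bar\varepsilon=0.34E_n$, is not very small.

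\begin{table}[t]
\caption{Peak position and half-width at half-maximum at unitarity, from the average in Eq.~(\ref{eq:main}) with $\SB=e^X$. Terms of order $\mathcal E$ are neglected.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $S(t)$ & $\Ep/E_n$ & $\Gamma/E_n$\\ \hline
$f=0$ & $e^X$ & $-0.54$ & $0.71$\\
$f=1$, $\alpha=1$ & $(1-X)^{-1}$ & $0$ & $0.25$\\
$f=1$, $\alpha=2$ & $(1-X)^{-2}$ & $-0.29$ & $0.80$
\end{tabular}
\end{ruledtabular}
\end{table}

At short times, both the kinetic-energy correction and the recoil correction to Eq.~(\ref{eq:X}) can be calculated exactly. For zero-range interactions at unitarity and at \emph{any} temperature (Appendix~C),
\begin{align}
S_\alpha={}&1+\Big[g_\alpha+\frac{\alpha^2\mr}{5m}\,i\bar\varepsilon t\Big]X\nonumber\\
&+\frac{g_{\alpha+1}}{2}\,[1+\eta(t)]\,X^2+O(t^{7/2}).
\label{eq:short}
\end{align}
Here $g_j=\langle(\rho/n)^j\rangle_P$, so $g_1=1$, $g_2=2-(1-f)^2$, and $g_3=6-9(1-f)^2+4(1-f)^3$. The three-body recoil correction is
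\begin{equation}
\eta(t)=\eta_0+i\eta_1\Big[1+12\sum_{l\ge1}\frac{(iE_*t)^{ils_0}}{(3+ils_0)!}\Big],
\label{eq:eta}
\end{equation}
where $s_0$ is the Efimov exponent and $E_*$ is the binding energy of any one trimer. The constants $\eta_0$ and $\eta_1$ are given in Eq.~(\ref{eq:eta01}). Both vanish for $M\to\infty$, while for equal masses
\begin{equation}
s_0=0.414,\qquad \eta_0=-0.120,\qquad \eta_1=0.239 .
\end{equation}
The leading $t^{3/2}$ law is known~\cite{Parish,Skou}, and three-body self-energies have been computed numerically~\cite{Levinsen15,Sun}; to our knowledge the closed form (\ref{eq:eta}) is new. It is the first correction that recoil makes to Eq.~(\ref{eq:X}) beyond the reduced mass.

Equation~(\ref{eq:short}) also gauges the error in Table~\ref{tab}. At $\Tc$ and $t=1/\Delta$, the kinetic term is $11\%$ of the leading one for $\alpha=2$. Moreover, it shows that the far wing, $I_\alpha\to3g_\alpha\Delta^{3/2}/(4\sqrt\pi\,\delta^{5/2})$, never shrinks on heating. For $\alpha=2$ the wing doubles between $T=0$ and $\Tc$, and then stays constant.

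Finally, we turn to $n\lambda^3\to0$, where $\lambda=\sqrt{2\pi/(mT)}$. We take $M=m$, with a thermal impurity for $\alpha=1$. In this limit $S_\alpha=\langle u(\mathbf p,t)\rangle_{\mathbf p}$, where $u(\mathbf p,0)=1$ and
\begin{equation}
i\partial_tu(\mathbf p)=n\big\langle\mathcal T_{\mathbf{pp}'}\,[u(\mathbf p)+(\alpha-1)u(\mathbf p')]\big\rangle_{\mathbf p'} .
\label{eq:kin}
\end{equation}
The brackets are Maxwell averages, and $\mathcal T_{\mathbf{pp}'}=(2\pi/\mr)\,a/(1+ika)$ with $k=|\mathbf p-\mathbf p'|/2$. This is a special case of the kinetic theory of spin-polarized gases~\cite{Lhuillier}. The two-body theory of Ref.~\cite{Etrych26} keeps only the first moment, $\alpha n\langle\mathcal T\rangle$, of this evolution. We show in Appendix~D that at unitarity the exact line is a mixture of Lorentzians, whose rates have relative variance $\pi/3-1$. It has
\begin{equation}
\Ep=0,\qquad \Gamma\propto\frac{n\lambda}{m},\qquad \Gamma<4\sqrt2\,\alpha\,\frac{n\lambda}{m},
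\label{eq:bound}
\end{equation}
and the bound is the width predicted by the two-body theory. Together with Eq.~(\ref{eq:moments}), this makes the width nonmonotonic for $\alpha=2$: the moments with $q<1$ first grow with $T$, and eventually fall. For $|a|\ll\lambda$, Eq.~(\ref{eq:kin}) gives a shift of exactly $2\pi\alpha na/\mr$. The prefactor $1.1(4)$ measured in Ref.~\cite{Etrych26}, where $2$ was expected, is thus not explained by collisional dephasing in a dilute homogeneous gas.

In conclusion, we have shown that the leading thermal change of a polaron spectrum is fixed by the zero-temperature spectrum, with recoil and exchange included. It comes from speckle in the bath, which narrows or broadens the unitary line depending on how the impurity is made. Our results are controlled at low temperature, at short times, and for a nondegenerate bath. They do not give the core of the line quantitatively between $\Tc$ and a few $\Tc$, and they assume an ideal bath.

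In the future, Eqs.~(\ref{eq:lowT})--(\ref{eq:moments}) could be tested by comparing the two protocols in a partly condensed gas, and Eq.~(\ref{eq:short}) by Ramsey interferometry. Since Eq.~(\ref{eq:main}) does not require equilibrium, it also applies to Gaussian states with a long coherence length and no condensate.

\onecolumngrid
\section{\textsc{End Matter}}
\twocolumngrid

\setcounter{equation}{0}
\renewcommand\theequation{A\arabic{equation}}
\subsection{Appendix A: Proof of Eq.~(\ref{eq:main})}

We work in a periodic box of volume $\Omega$; all constants are independent of $\Omega$. The bath state is $\E|\phi\rangle\langle\phi|$, where $|\phi\rangle$ is the coherent state with amplitude $\phi=\sqrt{n_0}+\xi$. The Fourier modes of $\xi$ are independent complex Gaussians of variance $n_{\mathbf k}$. The condensate phase is irrelevant, because $H$ conserves particle number.

The spin flip maps $|\phi\rangle$ to $|\chi\rangle\otimes|\phi\rangle$, with impurity wave function $\chi=\phi$. For $\alpha=1$ we set $\chi=\sqrt n$. In both cases
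\begin{equation}
n\Omega\,S_\alpha(t)=\E\,\langle\chi_t,\phi_t|e^{-iHt}|\chi,\phi\rangle,
\label{eq:A1}
\end{equation}
where a time subscript denotes free evolution.

We shift $b\to b+\phi_s$ and measure boson positions from the impurity~\cite{LLP}. States become Fock-space-valued functions of $\mathbf R$, and evolve with
\begin{align}
H(s)&=\frac{(\mathbf P-\mathbf P_b)^2}{2M}+K+W[\phi_s(\mathbf R+\cdot)],\\
W[v]&=\int V(\mathbf x)\,\big(v\,b^\dagger+v^*b+|v|^2\big)\,\dd^3x .
\end{align}
Here $\mathbf P=-i\nabla_{\mathbf R}$, $\mathbf P_b$ is the boson momentum, and $K=\int b^\dagger(-\nabla^2/2m+V)b$. For a constant amplitude $c$, we define
\begin{equation}
h(c)=\frac{\mathbf P_b^2}{2M}+K+W[c],\quad \Xi(s,c)=e^{-ih(c)s}|0\rangle .
\end{equation}
Then $\langle0|\Xi(t,c)\rangle=\SB(t;|c|^2)$.

We first bound $\Xi$. Let $\Lambda=1+|c|^2+\int b^\dagger\sqrt{1-\nabla^2}\,b$. It commutes with the boson number $\hat N$ and with $\mathbf P_b$, and it dominates $\hat N$, $|\mathbf P_b|$, and $|c|(\hat N+1)^{1/2}$. Since $V$ is smooth, each repeated commutator of $\Lambda$ with $h$ is the sum of a bounded one-body operator and of $|c|$ times creation and annihilation operators of $L^2$ functions. Each is therefore bounded relative to $\Lambda$, uniformly in $c$. Hence $\Lambda^jh\Lambda^{-j}-h$ is bounded, and Gr\"onwall's inequality gives $\|\Lambda^je^{-ihs}\Lambda^{-j}\|\le e^{C_j|s|}$. The operators $\Lambda^j(\partial_ch)\Lambda^{-j-1}$ are bounded too, and likewise for $\partial_{c^*}$. Duhamel's formula then shows that $\Xi$ and all its derivatives in $c,c^*$, multiplied by any power of $\Lambda$, are polynomially bounded in $|c|$ for $|s|\le t$.

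Next we introduce forward and backward trial states,
\begin{equation}
\tilde\Psi=\chi(\mathbf R)\,\Xi(s,\phi(\mathbf R)),\quad
\tilde\Phi=\chi_t(\mathbf R)\,\Xi(s-t,\phi(\mathbf R)).
\end{equation}
The residual $r=(H(s)-i\partial_s)\tilde\Psi$ is
\begin{equation}
r=\Big\{\frac{\mathbf P^2-2\mathbf P\cdot\mathbf P_b}{2M}+W[\phi_s(\mathbf R+\cdot)]-W[\phi(\mathbf R)]\Big\}\tilde\Psi,
\end{equation}
and the residual $r'$ of $\tilde\Phi$ has the same form. Let $\Phi(s)$ be the exact solution with $\Phi(t)=\tilde\Phi(t)=\chi_t|0\rangle$. The matrix element in Eq.~(\ref{eq:A1}) is $\langle\Phi|\tilde\Psi\rangle_{s=0}$. Since $\partial_s\langle\Phi|\tilde\Psi\rangle=i\langle\Phi|r\rangle$, it equals
\begin{equation}
\langle\tilde\Phi|\tilde\Psi\rangle_{s=t}-i\!\int_0^t\!\langle\tilde\Phi|r\rangle\,\dd s-i\!\int_0^t\!\langle\Phi-\tilde\Phi|r\rangle\,\dd s .
\label{eq:A7}
\end{equation}
By unitarity, $\|\Phi-\tilde\Phi\|\le\int_0^t\|r'\|\,\dd s$.

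Every term of $r$ and $r'$ contains at least one of the centered Gaussian variables
\begin{equation}
Y=\nabla\phi_s(\mathbf R),\quad\nabla^2\phi_s(\mathbf R),\quad\phi_s(\mathbf R+\mathbf x)-\phi(\mathbf R),
\end{equation}
or their conjugates. Here we write $\chi_t=\phi+(\phi_t-\phi)$ for $\alpha=2$. The coefficients are polynomially bounded functions of $\phi(\mathbf R)$, and $\mathbf x$ always comes with a factor $V(\mathbf x)$. These variables satisfy
\begin{equation}
\E|Y|^2+|\E\,Y\xi^*(\mathbf R)|\le C(1+x^2)\,\mathcal E,\quad \E\,Y\xi(\mathbf R)=0 .
\label{eq:A9}
\end{equation}
The variance bound follows from $|e^{i\theta}-1|\le|\theta|$. The covariance bound uses $n_{\mathbf k}=n_{-\mathbf k}$, which removes all terms odd in $\mathbf k$.

H\"older's inequality now gives $\E\|r\|^2,\ \E\|r'\|^2\le C\mathcal E\Omega$. By Cauchy--Schwarz, the last term of Eq.~(\ref{eq:A7}) averages to $O(\mathcal E\Omega)$. In the middle term, contributions with two or more factors $Y$ are $O(\mathcal E\Omega)$ for the same reason. Those with a single factor have the form $Y\,G(\phi(\mathbf R))$, and Gaussian integration by parts gives
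\begin{equation}
\E\,[YG]=\E\,[Y\xi^*(\mathbf R)]\;\E\,[\partial_{c^*}G].
\label{eq:A10}
\end{equation}
By Eq.~(\ref{eq:A9}), these are also $O(\mathcal E\Omega)$ after integration over $\mathbf R$.

The first term of Eq.~(\ref{eq:A7}) is $\int\chi_t^*\chi\,\SB(t;|\phi|^2)\,\dd^3R$. Replacing $\chi_t$ by $\chi$ costs $O(\mathcal E\Omega)$, again by Eq.~(\ref{eq:A10}). Since $|\phi(\mathbf R)|^2$ has distribution $P$, what remains averages to $n\Omega\langle(\rho/n)^{\alpha-1}\SB\rangle_P$. This proves Eq.~(\ref{eq:main}).

\setcounter{equation}{0}
\renewcommand\theequation{B\arabic{equation}}
\subsection{Appendix B: Shifts, widths, and line shapes}

For a function $F(\rho)$ of $\rho=|\phi|^2$, the heat equation and Gaussian integration by parts give
\begin{align}
\partial_{\nth}\langle F\rangle_P&=\E[F'+\rho F''],\\
\partial_{n_0}\langle F\rangle_P&=\E[F'+\nth\,n_0^{-1/2}\,{\rm Re}\,\phi\;F''].
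\end{align}
At given $\rho$, the phase $\theta$ of $\phi$ has weight $e^{z\cos\theta}$ with $z=2\sqrt{n_0\rho}/\nth$, so ${\rm Re}\,\phi$ has mean $\sqrt\rho\,\mathcal I_1/\mathcal I_0$. Using $\mathcal I_0-2\mathcal I_1/z=\mathcal I_2$, at fixed $n$ we obtain
\begin{equation}
\frac{\dd\langle F\rangle_P}{\dd f}=n\Big\langle\rho F''(\rho)\,\frac{\mathcal I_2(z)}{\mathcal I_0(z)}\Big\rangle_P .
\end{equation}
For $F=\rho^\nu$ this has the sign of $\nu(\nu-1)$, which proves the monotonicity of Eq.~(\ref{eq:moments}). For $f\to0$ it tends to $n^2F''(n)$, and $F=(\rho/n)^{\alpha-1}\SB$ gives Eq.~(\ref{eq:lowT}).

With scale invariance, $n\partial_n$ acts on $\IB$ as $\Theta=-\frac23(1+\partial_\ell)$, where $\ell=\ln|\delta|$. The spectrum changes by $f[\Theta^2+(2\alpha-3)\Theta]\IB$. At the peak, $\partial_\ell\IB=0$ and $\partial_\ell^3\IB=(3+\sigma)\partial_\ell^2\IB$. The peak therefore moves in $\ell$ by $-f[\frac49(5+\sigma)-\frac23(2\alpha-3)]$, which is Eq.~(\ref{eq:shift}).

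For Table~\ref{tab}, let $y=\delta/\Delta$. Expanding $e^{i\delta t}$ in the transform of $e^X$ gives
\begin{equation}
\Delta\IB=\frac{2}{3\pi}\sum_{j\ge0}\Big(\frac{2j-1}{3}\Big)!\,\cos\frac{\pi(4j+1)}{6}\,\frac{y^j}{j!} .
\end{equation}
The peak is at $y=-0.922$ and the half-maxima at $-1.96$ and $0.47$. The series obeys $9I''=2y(2yI'+5I)$, so $\sigma=1+4y^3/9=0.65$.

For $(1-X)^{-1}$, we close the contour in $\tau=it$ around the pole at $\Delta\tau=1$ if $y<0$, and around the cut if $y>0$:
\begin{equation}
\Delta I_1=\begin{cases}\frac23e^{y}, & y<0,\\[2pt]
\frac1\pi\int_0^\infty\frac{v^{3/2}e^{-vy}}{1+v^3}\,\dd v, & y>0.\end{cases}
\end{equation}
Since $(1-X)^{-2}=(1+n\partial_n)(1-X)^{-1}$, we have $I_2=\frac13(1-2y\partial_y)I_1$. Thus $\Delta I_2=\frac29(1-2y)e^y$ for $y<0$, with its peak at $y=-1/2$. The half-maxima lie at $y=-\ln2$ and $0.14$ for $I_1$, and at $-2.18$ and $0.55$ for $I_2$.

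\setcounter{equation}{0}
\renewcommand\theequation{C\arabic{equation}}
\subsection{Appendix C: Zero-range interactions and short times}

Let $U_J$ be $e^{iH_0t}e^{-iHt}$ with only the bosons in the set $J$ interacting, and let $u_J=\sum_{J'\subseteq J}(-1)^{|J|-|J'|}U_{J'}$. Inclusion-exclusion gives
\begin{equation}
S_\alpha=\sum_{j\ge0}\frac{1}{j!}\,{\rm Tr}[u_j\varrho_j],
\end{equation}
where $\varrho_j$ is the reduced density matrix of the impurity and $j$ bosons. For $\alpha=2$ it is the $(j+1)$-body matrix of the original gas, divided by the atom number.

In $u_j$ all $j$ bosons have scattered from the impurity. Its kernel is therefore a single momentum-conserving delta function times an amplitude. This amplitude is smooth in the external momenta, because no denominator of its Laplace transform vanishes at complex energy. Let $a_j(t)$ be its value at zero momenta, so that $\SB=\sum_ja_jn^j/j!$. Terms linear in the momenta vanish by isotropy, and Wick's theorem gives
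\begin{equation}
{\rm Tr}[u_j\varrho_j]=a_jn^jg_{j+\alpha-1}+O(\bar\varepsilon).
\end{equation}
This is Eq.~(\ref{eq:main}), order by order in $n$. At unitarity, dimensional analysis gives $a_j\propto t^{3j/2}$ up to log-periodic factors, and each power of $k^2$ costs a factor $t$. Through order $t^3$ we thus need only $u_1$ to order $k^2$, and $a_2$.

We use the transform $\tilde S(E)=\int I(\delta)\,\dd\delta/(E+\delta)$ with ${\rm Im}\,E<0$, under which $E^{-1-z}$ corresponds to $(it)^z/z!$. At unitarity the two-body $T$ matrix is $\mathcal T(-E)=-2\pi/(\mr\sqrt{2\mr E})$. A pair with relative energy $\varepsilon$ contributes $-n\mathcal T(\varepsilon-E)/E^2$, which corresponds to $X[1+i\varepsilon t/5+O(t^2)]$.

For $\alpha=1$, the mean of $\varepsilon$ is $\mr\bar\varepsilon/m$. For $\alpha=2$, direct and exchange scattering are equal. Condensate, mixed, and thermal pairs then have weights $n_0^2$, $4n_0\nth$, and $2\nth^2$, which sum to $g_2n^2$. Their mean relative energies are $0$, $\bar\varepsilon/2f$, and $\bar\varepsilon/f$, with weighted sum $2n^2\bar\varepsilon$. This gives the first line of Eq.~(\ref{eq:short}).

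To find $a_2$, we write $\tilde S_{\rm BEC}=1/(E+\Sigma_1+\Sigma_2+\ldots)$, with $\Sigma_1=n\mathcal T(-E)$. At order $n^2$, the impurity ejects one atom from the condensate and then scatters from a second one. The three particles rescatter any number of times, and the first two steps are then reversed. We set $\sin\vartheta=m/(m+M)$ and measure momenta in units of $\kappa=\sqrt{2\mr E}$. The impurity-atom propagator is then $-2\mr/[\kappa^2(1+k^2)]$, and the pair $T$ matrix with a spectator of momentum $k$ is $\mathcal T(-E)/\sqrt{1+k^2\cos^2\vartheta}$. Summing the ladder gives
\begin{equation}
\Sigma_2=-\frac{32\pi^3n^2}{\mr\kappa^4}\,Q,\qquad Q=\int\!\frac{\dd^3k}{(2\pi)^3}\frac{w(k)}{1+k^2},
\end{equation}
where $w$ solves the Skorniakov--Ter-Martirosian equation~\cite{STM}
\begin{multline}
\sqrt{1+k^2\cos^2\vartheta}\;w(k)=\frac1{1+k^2}\\
+\int\!\frac{\dd^3q}{(2\pi)^3}\frac{4\pi\,w(q)}{1+k^2+q^2+2\,\mathbf k\cdot\mathbf q\sin\vartheta}.
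\end{multline}
The $n^2$ term of $\tilde S_{\rm BEC}$ is
\begin{equation}
\frac{\Sigma_1^2}{E^3}-\frac{\Sigma_2}{E^2}=\frac{9\pi}{16}\,\frac{\Delta^3}{E^4}\,(1+4\pi Q).
\label{eq:C5}
\end{equation}

We solve for $w$ with the transformation of Minlos and Faddeev~\cite{Minlos,Gogolin}. Put $k=\sinh x/\cos\vartheta$ and $F(x)=kw(k)\cosh x$, extended as an odd function. The angular integral gives
\begin{equation}
F-\frac{\mathcal K*F}{\pi\sin2\vartheta}=-\frac{\cot\vartheta}{2}\,\mathcal K',\quad
\mathcal K=\ln\frac{\cosh x+\sin\vartheta}{\cosh x-\sin\vartheta}.
\end{equation}
The Fourier transform of $\mathcal K$ is $2\pi J(s)/s$, with $J(s)=\sinh(\vartheta s)/\cosh(\pi s/2)$. The convolution therefore multiplies $\sin sx$ by
\begin{equation}
L(s)=\frac{2J(s)}{s\sin2\vartheta},
\end{equation}
and $L(s_0)=1$ defines the Efimov exponent. The bounded solutions are
\begin{equation}
\frac{F}{\cot\vartheta}=\mathcal P\!\!\int_0^\infty\!\frac{J\sin sx}{1-L}\,\dd s+\frac{\pi J(s_0)\cot\zeta}{|L'(s_0)|}\sin s_0x,
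\end{equation}
with $\mathcal P$ the principal value and $\zeta$ a constant. At large $x$ they behave as $\sin(s_0x+\zeta)$. The three-body boundary condition requires this phase to be independent of $E$ at fixed physical momentum, so $\zeta=(s_0/2)\ln(E/E_*)$. The poles of $\cot\zeta$ are the trimers.

Inserting $F$ into $Q=-\int_0^\infty\mathcal K'F\,\dd x/(4\pi^2\sin\vartheta)$ gives $\frac{3\pi}{16}(1+4\pi Q)=1+\eta_0+\eta_1\cot\zeta$, with
\begin{equation}
\begin{split}
\eta_0&=\frac{3\pi}{16}\Big[1+\frac{\cos\vartheta}{\sin^2\vartheta}\,\mathcal P\!\!\int_0^\infty\!\frac{J^2\,\dd s}{1-L}\Big]-1,\\
\eta_1&=\frac{3\pi^2}{16}\,\frac{\cos\vartheta}{\sin^2\vartheta}\,\frac{J(s_0)^2}{|L'(s_0)|}.
\end{split}
\label{eq:eta01}
\end{equation}
For ${\rm Im}\,E<0$ we have $\cot\zeta=i[1+2\sum_{l\ge1}(E/E_*)^{-ils_0}]$. Inverting Eq.~(\ref{eq:C5}) term by term gives $(1+\eta)X^2/2$, with $\eta$ as in Eq.~(\ref{eq:eta}). The terms of that series decay as $l^{-7/2}$.

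As a check, for $\vartheta\to0$ the integral term in the bracket becomes
\begin{equation}
\int_0^\infty\frac{s^2\,\dd s}{\cosh\frac{\pi s}{2}\,(\cosh\frac{\pi s}{2}-1)}=\frac{16}{3\pi}-1 .
\end{equation}
Hence $\eta_0\to0$, while $\eta_1\propto s_0\to0$, and we recover the static result $e^X$. For $\vartheta=\pi/6$, $s_0=0.4137$, $J(s_0)^2/|L'(s_0)|=0.03731$, and the principal-value integral is $0.1424$. These give the values in the main text.

\setcounter{equation}{0}
\renewcommand\theequation{D\arabic{equation}}
\subsection{Appendix D: Nondegenerate bath}

We let $n\to0$ at fixed $T$ and $nt$. For a given set of occupied momenta, the pulse creates an equal superposition of the states $|i\rangle$ in which the atom with momentum $\mathbf p_i$ is flipped. These states are degenerate under $H_0$. To first order in $n$, the effective Hamiltonian in their span is a sum of on-shell two-body $T$ matrices.

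A collision with atom $j$ stays in this span in only two ways. Forward scattering keeps $|i\rangle$, and backward scattering turns it into $|j\rangle$. For s-wave interactions both have amplitude $\mathcal T_{\mathbf p_i\mathbf p_j}/\Omega$. For $\alpha=1$ only forward scattering returns to the initial state. Replacing sums over atoms by Maxwell averages gives Eq.~(\ref{eq:kin}). For $a/\lambda\to0$, $\mathcal T$ is constant and $u$ stays uniform, so $S_\alpha=e^{-i\alpha n\mathcal Tt}$.

At unitarity, Eq.~(\ref{eq:kin}) reads $\partial_tu=-\mathcal Gu$. The operator $\mathcal G$ is built from the Coulomb kernel $8\pi n/(m|\mathbf p-\mathbf p'|)$, so it is self-adjoint and positive with respect to the Maxwell measure. Hence
\begin{equation}
I_\alpha(\delta)=\frac1\pi\int\frac{\gamma\,\dd\mu(\gamma)}{\gamma^2+\delta^2},
\end{equation}
where $\mu$ is the spectral measure of $\mathcal G$ in the state $u=1$. This line is even and decreases with $|\delta|$, and its only scale is $n\lambda/m$. Its height is finite, because $\mathcal G$ is bounded below by its diagonal part, which falls only as $1/p$.

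The mean rate is $\bar\gamma=4\sqrt2\,\alpha n\lambda/m$. The second moment involves $1/(|\mathbf p-\mathbf p'|\,|\mathbf p-\mathbf p''|)$, where the two Gaussian vectors have correlation $r=1/2$. For standard three-dimensional Gaussians, writing $1/|\mathbf x|=2\pi^{-1/2}\int_0^\infty e^{-v^2x^2}\dd v$ gives
\begin{equation}
\Big\langle\frac1{|\mathbf x||\mathbf y|}\Big\rangle=\frac2\pi\int_0^1\!\!\int_0^1\!\frac{\dd v\,\dd v'}{(1-r^2v^2v'^2)^{3/2}}=\frac2\pi\,\frac{\arcsin r}{r}.
\end{equation}
Thus $\int\gamma^2\dd\mu=(\pi/3)\bar\gamma^2$ in both protocols.

Finally, let $\psi(\gamma)=(1+\bar\gamma/\gamma)/[2(\gamma^2+\bar\gamma^2)]$. Using $\int(\bar\gamma-\gamma)\,\dd\mu=0$,
\begin{equation}
\frac{I_\alpha(0)}{2}-I_\alpha(\bar\gamma)=\frac1\pi\!\int(\bar\gamma-\gamma)\,[\psi(\gamma)-\psi(\bar\gamma)]\,\dd\mu .
\end{equation}
This is positive, because $\psi$ is strictly decreasing and $\mu$ has nonzero variance. Therefore $\Gamma<\bar\gamma$, which is Eq.~(\ref{eq:bound}).

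\end{document}
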